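\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\re}{Re}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ls}{\lesssim}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\norm}[1]{\Vert#1\Vert}

\begin{document}
\title[Sharp decay for Navier-Stokes-Poisson equations]{Sharp time decay for the Navier-Stokes-Poisson equations with large doping profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
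We study small perturbations of the steady state of the compressible Navier-Stokes-Poisson equations in $\R^3$, for a doping profile $b$ of arbitrary size with limit $\bar b$. For perturbations in $L^p$, we prove the decay rates of the flat profile for $1\le p\le2$ if $b-\bar b\in L^r$ with $r<3/2$, for $1<p\le 2$ if $b-\bar b\in L^{3/2}$, and for $6/5\le p\le2$ if $b-\bar b\in L^{3/2,\infty}$. Examples show that none of these ranges can be enlarged in general, and that for $r>3/2$ the estimate can fail for every $p<2$.
\end{abstract}
\maketitle

\section{Introduction}

A viscous electron fluid moving through fixed ions in $\R^3$ is governed by the Navier-Stokes-Poisson equations
\begin{equation}\label{NSP}
\begin{cases}
\pa_t\rho+\diver(\rho u)=0,\\
\pa_t(\rho u)+\diver(\rho u\otimes u)+\na P(\rho)-Lu=\rho\na\phi,\\
\Delta\phi=\rho-b,\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{cases}
\end{equation}
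The unknowns are the density $\rho$, the velocity $u$ and the potential $\phi$. The pressure $P$ is smooth with $P'>0$ on $(0,\infty)$, and $L=\mu\Delta+(\mu+\mu')\na\diver$ with $\mu>0$ and $\mu'+\frac23\mu\ge0$. Fix an integer $k\ge3$. We call the doping profile $b$ \emph{admissible} if it is smooth and
\[
b>0,\qquad \lim_{|x|\to\infty}b(x)=\bar b>0,\qquad \na b\in H^k.
\]
Such a profile determines a steady state $(\rho_s,0,\phi_s)$ through
\begin{equation}\label{state}
\na P(\rho_s)=\rho_s\na\phi_s,\qquad \Delta\phi_s=\rho_s-b.
\end{equation}
Put $\varrho=\rho-\rho_s$ and $E=\na(\phi-\phi_s)=\na\Delta^{-1}\varrho$. For $0\le\ell\le k$ and $1\le p\le2$, set
\begin{gather*}
\cE_\ell(t)=\norm{\na^\ell E(t)}_{H^{k+1-\ell}}+\norm{\na^\ell u(t)}_{H^{k-\ell}},\\
s_p=3\Big(\frac1p-\frac12\Big),\qquad K_p=\cE_0(0)+\norm{(\na^{-1}\varrho_0,u_0)}_{L^p}.
\end{gather*}
The first term of $\cE_\ell$ equals $\norm{\na^{\ell-1}\varrho}_{H^{k+1-\ell}}$.

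For the flat profile $b\equiv\bar b$, Li, Matsumura and Zhang \cite{LMZ} obtained the $L^2$ rates $t^{-3/4}$ for $\varrho$ and $t^{-1/4}$ for $u$ when $(\varrho_0,u_0)\in L^1$. Wang \cite{W} showed that $(E,u)$ decays like a solution of the heat equation when $(\varrho_0,u_0,E_0)\in L^p$, $1<p\le2$.

The work closest to this paper is that of Tan, Wang and Wang \cite{TWW}. By their Theorem 1.1, if $b$ is admissible and $\cE_0(0)$ is small, then \eqref{NSP} has a unique global solution, and
\begin{equation}\label{global}
\cE_0(t)^2+\int_0^t\big(\norm{\varrho}_{H^k}^2+\norm{\na u}_{H^k}^2\big)\,d\tau\le C\cE_0(0)^2.
\end{equation}
Their Theorem 1.2 gives the rate $t^{-(s_{\max\{p,r\}}+\ell)/2}$ for $\na^\ell u$, $0\le\ell\le3/2$, with corresponding rates for $\varrho$. It assumes that $k\ge4$, $1\le p<3/2$, $1<r<3/2$, and that $\norm{\na b}_{H^k}+\norm{b-\bar b}_{L^r}$ is \emph{small}. The existence theory for large profiles has since been extended to solutions with vacuum \cite{LXZ} and to exterior domains \cite{DL}. Decay for \eqref{NSP} with an external force is studied in \cite{LZ,QXZ}, and optimal rates for the Navier-Stokes equations with a small potential force in \cite{DUYZ,GLY,NWZ}. We know of no optimal rates for \eqref{NSP} in $\R^3$ with a large profile.

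\smallskip
\noindent\textbf{Notations.} The $L^2$ norm is $\norm{\cdot}$, and $L^{3/2,\infty}$ is weak $L^{3/2}$. If $\ell$ is negative or fractional, $\na^\ell=(-\Delta)^{\ell/2}$. The projection onto gradients is $Q=\na\Delta^{-1}\diver$. The constants in $\ls$ may depend on $b$, $P$, the viscosities and the exponents. We write
\begin{gather*}
\bar\rho=\bar b,\quad \omega=\sqrt{\bar\rho},\quad \nu=2\mu+\mu',\quad V=\rho_s-\bar\rho,\\
h(z)=\int_1^z\frac{P'(y)}y\,dy,\quad a=h'(\rho_s),\quad\bar a=h'(\bar\rho).
\end{gather*}

The first theorem removes the smallness of the profile and the loss caused by $r$.

\begin{theorem}\label{decay}
Let $b$ be admissible. If $\cE_0(0)$ is small, then $\cE_0(t)\to0$ as $t\to\infty$. Suppose moreover that one of the following holds:
\begin{enumerate}
\item[(i)] $b-\bar b\in L^r$ for some $1\le r<3/2$, \ $1\le p\le2$, \ $0\le\ell\le3/2$;
\item[(ii)] $b-\bar b\in L^{3/2}$, \ $1<p\le2$, \ $0\le\ell<3/2$;
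\item[(iii)] $b-\bar b\in L^{3/2,\infty}$, \ $6/5\le p\le2$, \ $0\le\ell\le1$.
\end{enumerate}
Then there are $\delta_0,C>0$ such that, whenever $\cE_0(0)\le\delta_0$ and $K_p<\infty$,
\begin{equation}\label{main}
\cE_\ell(t)\le CK_p(1+t)^{-\frac32\left(\frac1p-\frac12\right)-\frac\ell2}\qquad(t\ge0).
\end{equation}
In case {\rm(i)}, also
\begin{equation}\label{Linf}
\norm{(\varrho,u,E)(t)}_{L^\infty}\le CK_p(1+t)^{-\frac3{2p}}.
\end{equation}
\end{theorem}

\begin{remark}
For $p=1$, case {\rm(i)} gives $\norm u\ls t^{-3/4}$, $\norm\varrho\ls t^{-5/4}$ and $\norm{u}_{L^\infty}\ls t^{-3/2}$. These rates are not reached in \cite{TWW} even if $b-\bar b$ is small and compactly supported. The proof uses the $L^p$ norm only through the norm \eqref{snorm} with $s=s_p$. That norm is finite for $s=1/2$ if $(\varrho_0,u_0)\in L^1$, so the $L^2$ rates of \cite{LMZ} also hold in all three cases.
\end{remark}

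The second theorem shows that the hypotheses on $b-\bar b$ cannot be dropped. We say that \eqref{main} \emph{fails} if no constants $\delta_0,C$ as above exist.

\begin{theorem}\label{sharp}
Fix $P,\mu,\mu',\bar b$. Each of the following holds for some admissible $b$, which can be chosen with $\norm{\na b}_{H^k}$ arbitrarily small.
\begin{enumerate}
\item[(a)] $b-\bar b\in L^{3/2}$, and there are $\theta>0$ and $g\in C_c^\infty$ such that, for all small $\varepsilon>0$, the solution with $(\rho_0,u_0)=(\rho_s,\varepsilon g)$ satisfies
\[
\limsup_{t\to\infty}\,t^{3/4}(\log t)^{-\theta}\norm{(E,u)(t)}>0.
\]
\item[(b)] $b-\bar b=O(|x|^{-2})$, and there are $\sigma\in(1,3/2)$ and $g\in C_c^\infty$ such that the solutions with data as in {\rm(a)} satisfy
\[
\limsup_{t\to\infty}\,t^{\sigma/2}\norm{(E,u)(t)}>0.
\]
Given $1\le p<6/5$, one can take $\sigma<s_p$ if $\nu/(\omega P'(\bar\rho))$ is small enough.
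\item[(c)] $b-\bar b\in L^r$ for all $r>3/2$, and \eqref{main} with $\ell=0$ fails for every $1\le p<2$.
\end{enumerate}
\end{theorem}

The third theorem shows that the exponent in \eqref{main} is optimal for each profile in (i) or (ii), and that the restriction $\ell\le3/2$ is necessary for each non-flat one.

\begin{theorem}\label{optimal}
Let $b$ be admissible with $b-\bar b\in L^{3/2}$, and let $1\le p\le2$, $0\le\ell\le k$. Suppose that $\norm{\na^\ell u(t)}\le CK_p(1+t)^{-\alpha}$ for all data with $\cE_0(0)$ small. Then $\alpha\le(s_p+\ell)/2$. If equality holds and $\ell>3/2$, then $b\equiv\bar b$.
\end{theorem}

\begin{remark}
By {\rm(b)}, the number $6/5$ in {\rm(iii)} is the best one valid for all viscosities. We do not determine the threshold for one fixed viscosity. Nor do we determine the exact rates that replace \eqref{main} when $r>3/2$ or $\ell>3/2$.
\end{remark}

A large $V$ cannot be treated as an error term, so we work with the semigroup $S(t)$ of the linearization at $\rho_s$. A resolvent estimate at the three frequencies $0,\pm\omega$ gives $\norm{\na S(t)}\ls t^{-1/2}$ without smallness. Once this is known, the terms containing $V$ in the comparison with the flat equations are small \emph{for large times}, in cases (i) and (ii). Duality then yields the estimates for $\ell>1$. For the nonlinear problem we couple Duhamel's formula with a top-order energy inequality, as in \cite{DUYZ,TWW}.

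The examples come from the equation for the envelope of plasma oscillations, which goes back to Zakharov \cite{Z}. Parts (a) and (b) are analogues of the slow decay of heat semigroups with inverse-square potentials \cite{DS}. Part (c) uses a wave that travels through scales along concentric shells. It was suggested by the ``black hole'' waves for sign-changing coefficients \cite{BCC}.

Section \ref{s2} treats the steady state and Section \ref{s3} the linearized equations. Theorem \ref{decay} is proved in Section \ref{s4}, and Theorems \ref{sharp} and \ref{optimal} in Section \ref{s5}. The Appendix lists the analytic tools.

\section{Steady state}\label{s2}

\begin{proposition}\label{steady}
If $b$ is admissible, then \eqref{state} has exactly one solution $(\rho_s,\na\phi_s)$ with $\rho_s$ bounded above and below by positive constants. It satisfies $\na\rho_s\in H^k$ and $V\in L^6$. If $b-\bar b$ belongs to $L^r$, $1\le r\le\infty$, or to $L^{3/2,\infty}$, then so does $V$.
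\end{proposition}

\begin{proof}
A solution with $\inf b\le\rho_s\le\sup b$ and $\na\rho_s\in H^k$ is given by \cite[Proposition 2.1]{TWW}. The system \eqref{state} is equivalent to
\begin{equation}\label{bdef}
b=\rho_s-\Delta h(\rho_s).
\end{equation}
Let $\rho_1,\rho_2$ be solutions for $b_1,b_2$, with positive upper and lower bounds, and let $f=h(\rho_1)-h(\rho_2)$. Kato's inequality gives $(c-\Delta)|f|\le|b_1-b_2|$ for some $c>0$. Since $f$ is bounded and $(c-\Delta)^{-1}$ has a positive integrable kernel,
\[
|\rho_1-\rho_2|\ls|f|\le(c-\Delta)^{-1}|b_1-b_2|.
\]
This proves uniqueness. Taking $\rho_2=b_2=\bar b$ proves the rest, because $b-\bar b\in L^6$.
\end{proof}

In particular $\rho_s\in W^{2,\infty}$ and $\na\rho_s\in L^3$. Thus multiplication by $\rho_s^{\pm1}$ is bounded on $H^{\pm1}$ and on $\dot H^{\pm1}$. In each of the cases (i)--(iii) we have $V\in L^{3/2,\infty}\cap H^1$.

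\section{Linearized equations with large doping profile}\label{s3}

Let $v=\rho u/\rho_s=u+\varrho u/\rho_s$ and $U=(E,v)$. Using \eqref{state} and $\varrho E=\diver(E\otimes E-\frac12|E|^2\mathbb I)$, we write \eqref{NSP} as
\begin{equation}\label{eqU}
\pa_tU=AU+N,\qquad N=(0,\rho_s^{-1}\diver F),
\end{equation}
where, with $\mathbb Sw=\mu\na w+(\mu+\mu')(\diver w)\mathbb I$,
\begin{align*}
A(E,v)&=\big(-Q(\rho_sv),\ E-\na(a\diver E)+\rho_s^{-1}Lv\big),\\
F&=E\otimes E-\rho u\otimes u-\big(\tfrac12|E|^2+P(\rho)-P(\rho_s)-P'(\rho_s)\varrho\big)\mathbb I-\mathbb S(\varrho u/\rho_s).
\end{align*}
Let $\cH$ be the complex Hilbert space $QH^1\times L^2$ with
\[
\norm U_{\cH}^2=\int|E|^2+a|\diver E|^2+\rho_s|v|^2.
\]
The operator $-A$ is associated with the form $\mathcal B(v,v')+\mathfrak c(v,E')-\overline{\mathfrak c(v',E)}$ on $QH^1\times H^1$, where
\[
\mathcal B(v,v')=\int\mathbb Sv:\na\overline{v'},\qquad
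\mathfrak c(v,E')=\int\rho_sv\cdot\overline{E'}+a\diver(\rho_sv)\diver\overline{E'}.
\]
This form is bounded, and its real part is $\mathcal B(v,v)\ge\mu\norm{\na v}^2$. It is therefore closed, sectorial and accretive, and $A$ generates an analytic semigroup $S(t)$ of contractions on $\cH$ \cite[Chapters VI and IX]{K}. The adjoint form shows that
\begin{equation}\label{adj}
A^*=JAJ,\qquad S(t)^*=JS(t)J,\qquad J(E,v)=(-E,v).
\end{equation}

Let $C_0=\{|\xi|>1\}$ and $C_j=\{2^{-j}<|\xi|\le2^{1-j}\}$ for $j\ge1$. We use the dual norms
\[
\norm f_{X_s}=\sup_{j\ge0}2^{js}\norm{\hat f}_{L^2(C_j)},\qquad
\norm f_{Y_s}=\sum_{j\ge0}2^{-js}\norm{\hat f}_{L^2(C_j)},
\]
and set
\begin{equation}\label{snorm}
\norm G_{(s)}=\norm G_{\cH}+\norm G_{X_s}\quad(s\ne1),\qquad
\norm G_{(1)}=\norm G_{\cH}+\norm{\na^{-1}G}.
\end{equation}
For $G=(f,g)\in\cH$, the Hausdorff--Young and Sobolev inequalities give
\begin{equation}\label{embed}
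\norm G_{(s_p)}\ls\norm G_{\cH}+\norm{(\na^{-1}\diver f,g)}_{L^p}.
\end{equation}
Since $\rho_s$ is a multiplier on $\dot H^1$, we also have
\begin{equation}\label{pair}
|(G,U)_{\cH}|\ls\norm G_{(1)}\norm{\na U}.
\end{equation}

\subsection{Resolvent estimates}
Let $\Sigma=\{0,i\omega,-i\omega\}$ and $d(\la)=\operatorname{dist}(\la,\Sigma)$.

\begin{lemma}\label{res}
Let $b$ be admissible, $\re\la>0$ and $U=(\la-A)^{-1}G$. Then
\begin{gather}
\re\la\,\norm U_{\cH}^2+\norm{\na U}^2\ls\norm G_{(1)}^2,\label{r1}\\
\norm U_{\cH}\ls\big(d(\la)^{-1}+d(\la)^{-4}\big)\norm G_{\cH}.\label{r2}
\end{gather}
If $V\in L^{3/2,\infty}$, then
\begin{equation}\label{r3}
d(\la)\norm U_{\cH}+d(\la)^{1/2}\norm{\na U}\ls\norm G_{\cH}.
\end{equation}
\end{lemma}

\begin{proof}
Write $G=(f,g)$ and $\varrho=\diver E$, so that $\norm{\na E}=\norm\varrho$. The form gives
\begin{equation}\label{r4}
\re\la\,\norm U_{\cH}^2+\mu\norm{\na v}^2\le\re(G,U)_{\cH}.
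\end{equation}
Taking the divergence of each equation, we find
\begin{equation}\label{r5}
\la\varrho=\diver f-\diver(\rho_sv),\qquad
(\Delta-a^{-1})(a\varrho)=\diver(g-\la v+\rho_s^{-1}Lv).
\end{equation}
The operator $\Delta-a^{-1}$ is an isomorphism from $H^2$ to $L^2$, and hence from $L^2$ to $H^{-2}$. Using the first identity for $|\la|\ge1$ and the second for $|\la|\le1$, we obtain
\begin{equation}\label{r6}
(1+|\la|)\norm\varrho\ls\norm G_{\cH}+\norm{\na v}.
\end{equation}
Now \eqref{pair}, \eqref{r4} and \eqref{r6} imply \eqref{r1}. Multiplying \eqref{r6} by $\norm\varrho$ and using \eqref{r4} also gives
\begin{equation}\label{r7}
(1+|\la|)\norm\varrho^2+\norm{\na U}^2\ls\norm G_{\cH}\norm U_{\cH}.
\end{equation}

To estimate $\norm U$, let $M(E,v)=(-\bar\rho Qv,E)$. This operator is skew-adjoint on $QL^2\times L^2$ for the product $\langle U,U'\rangle=\int E\cdot\overline{E'}+\bar\rho v\cdot\overline{v'}$, and $M^3=-\omega^2M$. Its spectral projections $\Pi_z$, $z\in\Sigma$, are orthogonal and commute with derivatives. We have
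\[
(\la-M)U=G+\big(-Q(Vv),\ -\na(a\varrho)+\rho_s^{-1}Lv\big).
\]
Pair this with $\Pi_zU$, integrate by parts in the last component, and use \eqref{r7}. The result is
\[
|\la-z|\,\norm{\Pi_zU}^2\ls\norm G_{\cH}\norm U_{\cH}+\int|V||v||\Pi_zU|.
\]
Summing over $z$ and using \eqref{r7} again, we get
\[
d(\la)\norm U_{\cH}^2\ls\norm G_{\cH}\norm U_{\cH}+\sum_{z\in\Sigma}\int|V||v||\Pi_zU|.
\]
Since $V\in L^6$, the integrals are $\ls\norm U^{3/2}\norm{\na U}^{1/2}\ls\norm U_{\cH}^{7/4}\norm G_{\cH}^{1/4}$. This proves \eqref{r2}. If $V\in L^{3/2,\infty}$, they are $\ls\norm{\na U}^2$ by the Lorentz embedding $\dot H^1\subset L^{6,2}$. Then \eqref{r7} gives \eqref{r3}.
\end{proof}

\subsection{Decay of the semigroup}
Let $I$ be $[0,3/2]$, $[0,3/2)$ or $[0,1]$, according as $b$ is as in (i), (ii) or (iii). The conditions on $p,\ell$ in Theorem \ref{decay} say that $s_p,\ell\in I$.

\begin{proposition}\label{linear}
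For every admissible $b$ and $G\in\cH$, we have $S(t)G\to0$ in $\cH$. In the cases {\rm(i)--(iii)},
\begin{align}
\norm{\na S(t)G}&\ls t^{-1/2}\norm G_{\cH},\label{l1}\\
\norm{S(t)G}_{\cH}&\ls(1+t)^{-s/2}\norm G_{(s)},&&s\in I,\label{l2}\\
\norm{S(t)G}_{Y_\ell}&\ls(1+t)^{-\ell/2}\norm G_{\cH},&&\ell\in I,\ \ell>1.\label{l3}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{r2}, the spectrum of $A$ meets $i\R$ at most in $\Sigma$. If $AU=i\tau U$ with $\tau$ real, then $v=0$ by \eqref{r4} and $\varrho=0$ by \eqref{r5}. Thus neither $A$ nor $A^*$ has an imaginary eigenvalue, and Lemma \ref{ABLV} gives the first claim.

\emph{Step 1: proof of \eqref{l1}.} By \eqref{r3} and a Neumann series centered at $c\,d(i\tau)+i\tau$, with $c>0$ small, the bounds
\[
\norm{(\la-A)^{-1}}_{\cH\to\cH}\ls d(i\tau)^{-1},\qquad
\norm{\na(\la-A)^{-1}}_{\cH\to L^2}\ls d(i\tau)^{-1/2}
\]
hold whenever $\tau=\operatorname{Im}\la$, $d(i\tau)>0$ and $\re\la\ge-c\,d(i\tau)$. In the formula $S(t)=\frac1{2\pi i}\int e^{\la t}(\la-A)^{-1}d\la$ we may therefore use the contour $\la=t^{-1}-c\,d(i\tau)+i\tau$, $\tau\in\R$. This gives
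\[
\norm{\na S(t)}_{\cH\to L^2}\ls\int_\R e^{-ct\,d(i\tau)}d(i\tau)^{-1/2}\,d\tau\ls t^{-1/2}.
\]

\emph{Step 2: proof of \eqref{l2} for $s\le1$.} The case $s=0$ is contractivity. The case $s=1$ follows from contractivity, \eqref{adj}, \eqref{pair} and \eqref{l1}. For $0<s<1$, split $G=G_1+G_2$ into the frequencies below and above $(1+t)^{-1/2}$. Then $\norm{G_1}_{\cH}\ls(1+t)^{-s/2}\norm G_{(s)}$ and $\norm{G_2}_{(1)}\ls(1+t)^{(1-s)/2}\norm G_{(s)}$, so the two previous cases apply.

\emph{Step 3: proof of \eqref{l2} for $s>1$.} Let $U(t)=S(t)G$ and $n(t)=\norm{U(t)}_{\cH}$. By \eqref{l1} and interpolation,
\begin{equation}\label{l4}
\norm{\na U(t)}\ls t^{-1/2}n(t/2),\qquad
\norm{v(t)}_{L^q}\ls t^{-\frac32(\frac12-\frac1q)}n(t/2)\quad(2\le q\le6).
\end{equation}
Let $A_0$ be the operator $A$ for $\rho_s\equiv\bar\rho$. Its symbol satisfies $|e^{t\hat A_0(\xi)}|\ls e^{-c|\xi|^2t}$ for $|\xi|\le1$. Indeed, the solenoidal part of $v$ solves a heat equation. The components $e,w$ of $\hat E,\hat v$ along $\xi$ solve
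\[
e'=-\bar\rho w,\qquad w'=(1+\bar a|\xi|^2)e-\nu\bar\rho^{-1}|\xi|^2w,
\]
and for small $\eta>0$ the derivative of $(1+\bar a|\xi|^2)|e|^2+\bar\rho|w|^2-\eta|\xi|^2\re(e\bar w)$ is at most $-c|\xi|^2(|e|^2+|w|^2)$.

Next,
\[
(A-A_0)U=\big(-Q(Vv),\ -\na((a-\bar a)\diver E)+(\rho_s^{-1}-\bar\rho^{-1})\diver\mathbb Sv\big).
\]
For $|\xi|\le1$, its Fourier transform at time $t$ is bounded by
\[
C\norm{Vv(t)}_{L^1}+C\norm V_{H^1}\norm{\na U(t)}\ls\beta(t)\,n(t/2).
\]
Here $\beta$ is integrable near $0$ and $\beta(t)=o(t^{-1/4})$ as $t\to\infty$. To see this, write $V$ as an arbitrarily small element of $L^{3/2}$ plus an element of $L^{6/5}$, and use \eqref{l4} with $q=3,6$. In case (i) we may assume $r\ge6/5$, since $V$ is bounded. Then \eqref{l4} with $q=r'$ allows $\beta(t)=t^{-1/2}+t^{-s_r/2}$, where $s_r/2>1/4$.

Apply Duhamel's formula for $A_0$ on $|\xi|\le1$, and \eqref{l4} on $|\xi|>1$. For $t\ge1$,
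\begin{equation}\label{l5}
n(t)\ls t^{-s/2}\norm G_{(s)}+t^{-1/2}n(t/2)+\int_0^t(1+t-\tau)^{-3/4}\beta(\tau)n(\tau/2)\,d\tau.
\end{equation}
We claim that
\[
\epsilon_T:=\sup_{t\ge2T}\,t^{s/2}\int_T^t(t-\tau)^{-3/4}\beta(\tau)\tau^{-s/2}\,d\tau\longrightarrow0\qquad(T\to\infty).
\]
For $s<3/2$ this follows from $\int_0^t(t-\tau)^{-3/4}\tau^{-1/4-s/2}d\tau=Ct^{-s/2}$. For $s=3/2$ we are in case (i), and splitting at $t/2$ gives $\epsilon_T\ls T^{1/4-s_r/2}$.

The part $\tau\le T$ of the integral in \eqref{l5} is at most $C_Tt^{-3/4}\norm G_{\cH}$. Using contractivity for $t\le2T$, we see that $n^*(t)=\sup_{\tau\le t}(1+\tau)^{s/2}n(\tau)$ satisfies
\[
n^*(t)\le C_T\norm G_{(s)}+C(T^{-1/2}+\epsilon_T)\,n^*(t).
\]
A large fixed $T$ gives \eqref{l2}.

\emph{Step 4: proof of \eqref{l3}.} Let $H=(f,g)$ with $Qf=f$ and $\norm H_{X_\ell}\le1$, so that $\norm H\ls1$. Define $\tilde H=(\tilde f,\tilde g)\in\cH$ by $(U,\tilde H)_{\cH}=\int U\cdot\overline H$ for all $U\in\cH$. Then $\norm{\tilde H}_{\cH}\ls1$ and
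\[
\tilde f=f+\bar a\Delta\tilde f+\na((a-\bar a)\diver\tilde f),\qquad \bar\rho\tilde g=g-V\tilde g.
\]
The functions $(a-\bar a)\diver\tilde f$ and $V\tilde g$ are bounded in $L^1$. Reading these identities on $C_j$, $j\ge1$, we get $\norm{\tilde H}_{(\ell)}\ls1$. Thus \eqref{adj} and \eqref{l2} give
\[
\Big|\int S(t)G\cdot\overline H\Big|=|(G,S(t)^*\tilde H)_{\cH}|\ls(1+t)^{-\ell/2}\norm G_{\cH}.
\]
Taking the supremum over $H$ proves \eqref{l3}.
\end{proof}

\section{Time decay with large doping profile}\label{s4}

In this section $(\varrho,u)\in C([0,\infty);H^k)$ is the solution in \eqref{global}, and $\delta=\cE_0(0)$ is small.

\subsection{Energy estimates}
Let $Y=Y_{3/2}$ and $\cZ=\norm{\na^k(\varrho,u)}+\norm{(E,u)}_Y$. By Lemma \ref{interp},
\begin{equation}\label{Zc}
\cE_{3/2}+\norm{(\varrho,E,u,\na u)}_{L^\infty}\ls\cZ,\qquad \norm{u-v}_{H^1}\ls\delta\cZ.
\end{equation}

\begin{lemma}\label{energy}
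For every admissible $b$ there is $c>0$ such that
\[
\cZ(t)^2\ls e^{-ct}\delta^2+\norm{U(t)}_Y^2+\int_0^te^{-c(t-\tau)}\norm{U(\tau)}_Y^2\,d\tau.
\]
\end{lemma}

\begin{proof}
Set
\[
\mathcal D=\norm{\na^k\varrho}+\norm{\na^{k+1}u},\qquad
\cL=\norm{(\varrho,u)}_{W^{1,\infty}}+\norm{(\na\varrho,\na^2u)}_{H^{k-2}}.
\]
Apply Lemma \ref{interp} to $(E,u)$ and use $\norm{u-v}_Y\ls\delta\norm u_{L^\infty}$. For every $\eta>0$,
\begin{equation}\label{e1}
\cL\le\eta\mathcal D+C_\eta\norm U_Y+C_\eta\delta\cL.
\end{equation}
We write the equations as
\begin{align*}
\pa_t\varrho+u\cdot\na\varrho+\rho\diver u&=-u\cdot\na\rho_s,\\
\pa_tu+h'(\rho)\na\varrho-\rho^{-1}Lu&=E-u\cdot\na u-(h'(\rho)-h'(\rho_s))\na\rho_s.
\end{align*}
For $|\alpha|=k-1$, the functions $q=\pa^\alpha\varrho$ and $w=\pa^\alpha u$ satisfy
\begin{equation}\label{e2}
(\pa_t+u\cdot\na)\na q+\rho\na\diver w=f_1,\qquad
\pa_tw+h'(\rho)\na q-\rho^{-1}Lw=f_2.
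\end{equation}
Recall that $\na\rho$ is bounded in $H^{k-1}$ and that $\na\rho_s\in H^k$. Lemma \ref{moser} gives
\begin{align*}
\norm{f_1}&\ls\norm{\na u}_{L^\infty}\norm{\na^k(\varrho,\rho_s)}+\norm{\na^ku}\norm{\na(\varrho,\rho_s)}_{L^\infty}+\norm u_{L^\infty}\norm{\na^{k+1}\rho_s}\ls\cL,\\
\norm{f_2}&\ls\norm{\na^{k-1}(\varrho,E,u)}+\norm\varrho_{W^{1,\infty}}+\norm{\na^ku}+\norm{\na^{k-1}\rho^{-1}}_{L^6}\norm{\na^2u}_{L^3}\ls\cL.
\end{align*}
Here we used $k\ge3$. In the same way, $\norm w_{H^1}+\norm{\pa_tq}\ls\cL$ and $\norm{\pa_t\rho}_{L^\infty}\ls\delta$.

Test the first equation of \eqref{e2} with $\nu\rho^{-1}\na q$; the transport term is justified by mollification. By the second equation,
\begin{align*}
\nu\int\na\diver w\cdot\na q=\int Lw\cdot\na q
&=\frac d{dt}\int\rho w\cdot\na q+\int P'(\rho)|\na q|^2\\
&\quad+\int\diver(\rho w)\pa_tq-\int(w\pa_t\rho+\rho f_2)\cdot\na q.
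\end{align*}
Since $\pa_t\rho^{-1}+\diver(u/\rho)=2\rho^{-1}\diver u=O(\delta)$, we obtain
\[
\frac d{dt}\int\Big(\frac\nu{2\rho}|\na q|^2+\rho w\cdot\na q\Big)+c\norm{\na q}^2\le C\cL^2.
\]
Testing the second equation with $-Lw$ gives
\[
\frac d{dt}\mathcal B(w,w)+c\norm{\na^2w}^2\le C\norm{\na q}^2+C\cL^2.
\]
Add a small multiple of this to the preceding inequality and sum over $\alpha$. The resulting functional $\mathcal G$ satisfies
\[
\mathcal G'+c\mathcal D^2\le C\cL^2,\qquad
c\norm{\na^k(\varrho,u)}^2-C\norm{\na^{k-1}u}^2\le\mathcal G\le C(\mathcal D^2+\cL^2),
\]
and $\mathcal G(0)\le C\delta^2$. Choosing first $\eta$ and then $\delta$ small in \eqref{e1}, we find $\mathcal G'+c\mathcal G\le C\norm U_Y^2$. By Lemma \ref{interp} and \eqref{Zc}, we also have $c\cZ^2\le\mathcal G+C\norm U_Y^2$. Gronwall's inequality finishes the proof.
\end{proof}

\subsection{Duhamel form analysis}
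By \eqref{eqU},
\begin{equation}\label{Duh}
U(t)=S(t)U(0)+\int_0^tS(t-\tau)N(\tau)\,d\tau.
\end{equation}

\begin{lemma}\label{nonl}
For every admissible $b$ and $0\le s\le3/2$,
\[
\norm F_{L^1}\ls\cE_0^2,\qquad
\norm N_{(1)}\ls\norm F_{H^1}\ls\cE_0^{1/2}\cE_1^{3/2},\qquad
\norm N_{(s)}\ls\cE_0\cE_1.
\]
\end{lemma}

\begin{proof}
Let $W=(\varrho,E,u)$. Since $|\varrho|\ls|\na W|$, we have
\[
|F|\ls|W|^2+|W||\na W|,\qquad
|\na F|\ls|\na\rho_s||W|^2+|W|(|\na W|+|\na^2W|)+|\na W|^2.
\]
Moreover,
\[
\norm W\ls\cE_0,\qquad\norm W_{L^\infty}+\norm{\na W}_{H^1}\ls\cE_1\ls\cE_0,\qquad\norm W_{L^4}^2\ls\cE_0^{1/2}\cE_1^{3/2}.
\]
As $\na\rho_s\in L^2\cap L^\infty$, we get the bounds for $F$, and also $\norm{\na F}_{L^1\cap L^2}\ls\cE_0\cE_1$. The bounds for $N$ follow from \eqref{embed} and the boundedness of $\rho_s^{-1}$ on $\dot H^{-1}$.
\end{proof}

\begin{proposition}\label{smooth}
In the cases {\rm(i)--(iii)}, for $\ell\in I$ and small $\delta$,
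\begin{equation}\label{sm}
\cE_\ell(t)\ls(1+t)^{-\ell/2}\cE_0(t/2).
\end{equation}
In case {\rm(i)}, also $\cZ(t)\ls(1+t)^{-3/4}\cE_0(t/2)$.
\end{proposition}

\begin{proof}
By \eqref{global} and uniqueness, we can restart the solution at time $t/2$. It therefore suffices to prove the bounds with $\delta$ in place of $\cE_0(t/2)$.

Let $\mathcal M(t)=\sup_{\tau\le t}(1+\tau)^{1/2}\cE_1(\tau)$. Writing $S(t)=S(t/2)S(t/2)$, we get from \eqref{l1} and \eqref{l2} that $\norm{\na S(t)G}\ls t^{-3/4}\norm G_{(1)}$. Hence, for $t\ge1$,
\begin{align*}
\norm{\na U(t)}&\ls t^{-1/2}\delta+\delta^{1/2}\mathcal M(t)^{3/2}\int_0^t(t-\tau)^{-3/4}(1+\tau)^{-3/4}\,d\tau\\
&\ls(1+t)^{-1/2}\big(\delta+\delta^{1/2}\mathcal M(t)^{3/2}\big).
\end{align*}
For $t\le1$ the last bound follows from \eqref{global}. Since $\norm U_Y\ls\norm{\na U}$ and $\cE_1\ls\norm{\na U}+\cZ$, Lemma \ref{energy} gives $\mathcal M\ls\delta+\delta^{1/2}\mathcal M^{3/2}$. By continuity, $\mathcal M\ls\delta$. This proves the case $\ell=1$, and interpolation with \eqref{global} gives $0\le\ell\le1$.

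Now let $\ell>1$. We know that $\norm{N(\tau)}_{(1)}\ls\delta^2(1+\tau)^{-3/4}$. By \eqref{l2} and \eqref{l3},
\[
\norm{U(t)}_{Y_\ell}\ls\delta(1+t)^{-\ell/2}+\delta^2\int_0^t(1+t-\tau)^{-\frac{\ell+1}2}(1+\tau)^{-3/4}\,d\tau\ls\delta(1+t)^{-\ell/2}.
\]
As $\norm U_Y\le\norm U_{Y_\ell}$, Lemma \ref{energy} gives the same bound for $\cZ$. Finally, $\cE_\ell\ls\norm U_{Y_\ell}+\cZ$ by \eqref{Zc}.
\end{proof}

\subsection{Proof of Theorem \ref{decay}}
Let $b$ be any admissible profile. For $t\ge T$, the energy identity for $U(t)-S(t-T)U(T)$ and Lemma \ref{nonl} give
\[
\norm{U(t)-S(t-T)U(T)}_{\cH}^2\ls\int_T^\infty\norm F^2\,d\tau\ls\int_T^\infty\cE_1^2\,d\tau.
\]
By \eqref{global}, the right side tends to $0$ as $T\to\infty$. Thus $U(t)\to0$ in $\cH$ by Proposition \ref{linear}, and $\cE_0(t)\to0$ by Lemma \ref{energy}.

Assume now one of (i)--(iii). Let $s=s_p$ and $\mathcal N(t)=\sup_{\tau\le t}(1+\tau)^{s/2}\cE_0(\tau)$. By \eqref{embed}, $\norm{U(0)}_{(s)}\ls K_p$.

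\emph{Case 1: $s\le1$.} We use \eqref{l2} with index $1$, Lemma \ref{nonl} and \eqref{sm}. The integral in \eqref{Duh} is bounded in $\cH$ by
\[
C\delta\mathcal N(t)\int_0^t(1+t-\tau)^{-1/2}(1+\tau)^{-3/4-s/2}\,d\tau\ls\delta\mathcal N(t)(1+t)^{-s/2}.
\]

\emph{Case 2: $s>1$.} We use \eqref{l2} with index $s$ instead. The bound becomes
\[
C\delta\mathcal N(t)\int_0^t(1+t-\tau)^{-s/2}(1+\tau)^{-1/2-s/2}\,d\tau\ls\delta\mathcal N(t)(1+t)^{-s/2}.
\]

Since $\cE_0\ls\norm U_{\cH}+\cE_1$, in both cases \eqref{sm} gives
\[
(1+t)^{s/2}\cE_0(t)\ls K_p+\big(\delta+(1+t)^{-1/2}\big)\mathcal N(t).
\]
The last term is absorbed when $\delta$ is small and $t$ exceeds a fixed time. Before that time we use \eqref{global}. Hence $\mathcal N\ls K_p$. Proposition \ref{smooth} and \eqref{Zc} now give \eqref{main} and \eqref{Linf}.\hfill$\Box$

\section{Sharpness of the decay estimates}\label{s5}

\subsection{Approximate solutions}
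We first pass from nonlinear to linear estimates. For $G=(f,g)\in\cH$, let $K_p(G)$ be the value of $K_p$ for $(\varrho_0,u_0)=(\diver f,g)$.

\begin{lemma}\label{linz}
Let $b$ be admissible, and suppose that $\norm{\na^\ell u(t)}\le CK_p(1+t)^{-\alpha}$ for all data with $\cE_0(0)$ small. Then the second component $v$ of $S(t)G$ satisfies $\norm{\na^\ell v(t)}\le2CK_p(G)(1+t)^{-\alpha}$ whenever $K_p(G)<\infty$.
\end{lemma}

\begin{proof}
Let $G$ be real and take the data $(E_0,u_0)=\varepsilon G$. By \eqref{Duh} and Lemma \ref{nonl}, $\varepsilon^{-1}(E,u)(t)\to S(t)G$ in $L^2$ as $\varepsilon\to0$. The estimate follows by lower semicontinuity. For complex $G$, treat the real and imaginary parts separately.
\end{proof}

Next we construct oscillations at the frequency $\omega$. Let $\kappa=P'(\bar\rho)+i\nu/\omega$. For a gradient field $w(t,x)$, put
\[
\tilde w=\pa_tw+\frac{i\kappa}\omega\Delta w,\qquad\Psi[w]=(i\omega w+\tilde w,\ w).
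\]
Since $Lw=\nu\Delta w$ and $i\kappa/\omega=i\omega\bar a-\nu/\bar\rho$, substitution gives
\begin{equation}\label{env}
(\pa_t+i\omega-A)\Psi[w]=
\begin{pmatrix}
2i\omega\pa_tw-\kappa\Delta w+Q(Vw)+\pa_t\tilde w\\[2pt]
\na(a\diver\tilde w)+i\omega\na((a-\bar a)\diver w)+\nu(\bar\rho^{-1}-\rho_s^{-1})\Delta w
\end{pmatrix}.
\end{equation}
For part (c) we need a wave that moves to low frequencies before viscosity can damp it.

\begin{lemma}\label{escape}
There are a real $W_0\in L^\infty$ and a gradient field $z$, smooth in $t\ge0$ with values in every $H^m$, such that
\[
\lim_{t\to\infty}\norm{z(t)}=1,\qquad\int_0^\infty\big(\norm{i\pa_tz+Q(W_0z)}+\norm{\Delta z}\big)\,dt<\infty.
\]
\end{lemma}

\begin{proof}
Let $W_0=(-1)^n$ on $2^n\le|x|<2^{n+1}$, $n\in\mathbb Z$. For $\tau$ near $1/2$ we solve
\begin{equation}\label{plas}
\diver((W_0-\tau)\na\Phi_\tau)=0\quad\text{in }\R^3\setminus\{0\},\qquad\Phi_\tau=f(|x|)\,x_1/|x|.
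\end{equation}
On each shell, $\epsilon=W_0-\tau$ is constant and $f$ is a combination of $|x|$ and $|x|^{-2}$. The vector $(f,\epsilon|x|f')$ must be continuous. From the inner to the outer boundary of a shell it is multiplied by
\[
T_\epsilon=\frac1{12}\begin{pmatrix}17&7/\epsilon\\14\epsilon&10\end{pmatrix}.
\]
The matrix $T_{-1-\tau}T_{1-\tau}$ has determinant $1/4$ and trace
\[
\frac1{144}\Big(389-196\,\frac{1+\tau^2}{1-\tau^2}\Big).
\]
At $\tau=1/2$ this trace equals $187/432$ and has negative derivative. So near $1/2$ the eigenvalues are $\frac12e^{\pm i\vartheta(\tau)}$, with $\vartheta$ smooth, $0<\vartheta<\pi$ and $\vartheta'>0$. A smooth choice of eigenvector gives nonzero solutions of \eqref{plas} with $\Phi_\tau(4x)=\frac12e^{-i\vartheta(\tau)}\Phi_\tau(x)$.

Take $0\ne\chi_0\in C_c^\infty(\R)$ supported near $1/2$, and let
\[
\zeta(t)=\int\chi_0(\tau)e^{it\tau}\na\Phi_\tau\,d\tau.
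\]
Then $\zeta(t,x)=\sum_{n\in\mathbb Z}8^{-n}\zeta_n(t,4^{-n}x)$, where
\[
\zeta_n(t)=\int\chi_0(\tau)e^{i(t\tau-n\vartheta(\tau))}\,\mathbf 1_{\{1\le|x|<4\}}\na\Phi_\tau\,d\tau.
\]
The amplitude is piecewise smooth in $x$, and is a smooth function of $\tau$ with values in $H^{1/4}$. Hence $\norm{\zeta_n(t)}_{H^{1/4}}\ls1$. Unless $n/t$ lies in a fixed compact subset of $(0,\infty)$, we have $|t-n\vartheta'|\gtrsim|t|+|n|$, and integration by parts gives $\norm{\zeta_n(t)}_{H^{1/4}}\ls(1+|t|+|n|)^{-3}$. The same bounds hold for all time derivatives. Thus $\zeta\in C^\infty(\R;L^2)$, and for $t\ge0$,
\begin{equation}\label{low}
\norm{\min\{1,|\xi|^{1/4}\}(\hat\zeta,\pa_t\hat\zeta)}\ls\sum_n\min\{1,4^{-n/4}\}\norm{(\zeta_n,\pa_t\zeta_n)}_{H^{1/4}}\ls(1+t)^{-2}.
\end{equation}

Away from the origin, $\operatorname{curl}\zeta=0$ and $\diver(i\pa_t\zeta+W_0\zeta)=0$. Test functions vanishing near the origin are dense in $H^1(\R^3)$, so both identities hold in $\R^3$. Therefore $Q\zeta=\zeta$ and $i\pa_t\zeta+Q(W_0\zeta)=0$, and $\norm{\zeta(t)}$ is constant. It is nonzero by Fourier inversion in $t$, and we normalize it to $1$. By \eqref{low}, the field defined by $\hat z=\mathbf 1_{\{|\xi|\le1\}}\hat\zeta$ has the required properties.
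\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
In each part we choose $V$ and define $b$ by \eqref{bdef}. By Proposition \ref{steady}, $\bar\rho+V$ is then the steady density.

\smallskip
\noindent\textbf{Parts (a) and (b).} Let $\chi$ be a smooth radial cutoff, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Set
\[
V(x)=-(1-\chi(x/R_0))\,\frac{\gamma(\log|x|)}{|x|^2},
\]
where $\gamma(y)=1/y$ in (a), and $\gamma$ is a positive constant in (b). For large $R_0$, the profile $b$ is admissible, has the stated integrability or decay, and has $\norm{\na b}_{H^k}$ as small as we wish.

\emph{Step 1: a slowly decaying mode.} Let $y=\log|x|$ and $\pa=d/dy$. For $\psi=f(y)x_1/|x|$ and large $|x|$, the equation $\kappa\Delta^2\psi=\diver(V\na\psi)$ reads
\begin{equation}\label{ode}
\kappa\,\pa(\pa-1)(\pa+2)(\pa-3)f+\gamma(\pa-2)(\pa+1)f+\gamma'\pa f=0.
\end{equation}
For constant $\gamma$, the function $e^{\beta y}$ is a solution if
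\[
\Gamma(\beta):=\frac{\beta(1-\beta)(\beta+2)(3-\beta)}{(2-\beta)(\beta+1)}=\frac\gamma\kappa.
\]
Since $\Gamma(1)=0$ and $\Gamma'(1)=-3$, for small $\gamma$ there is a root
\begin{equation}\label{root}
\beta=1-\frac\gamma{3\kappa}+O(\gamma^2).
\end{equation}

In (b), a small $\gamma$ gives $1/2<\re\beta<1$, because $\re(1/\kappa)>0$. Put $\sigma=\re\beta+1/2$ and $m(R)=R^{\sigma-3/2}$. For the last claim of (b), choose instead a real $\beta_0\in(1/2,s_p-1/2)$ and $\gamma=|\kappa|\Gamma(\beta_0)>0$. If $\arg\kappa$ is small, the open mapping theorem gives a root $\beta$ so close to $\beta_0$ that $1<\sigma<s_p$.

In (a), write \eqref{ode} as a first-order system. Its limiting eigenvalues are $-2,0,1,3$, and $\gamma'$ is integrable at infinity. By Lemma \ref{lev} and \eqref{root}, there is a solution with
\[
\pa^jf=(1+o(1))\,e^yy^{-1/(3\kappa)},\qquad0\le j\le3.
\]
Its higher derivatives are $O(|f|)$ by \eqref{ode}. Put $\theta=\re\frac1{3\kappa}$ and $m(R)=(\log R)^{-\theta}$.

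In both cases we multiply $\psi$ by a radial cutoff vanishing on a large ball. Then $\psi$ is smooth on $\R^3$ and odd in $x_1$. For large $|x|$ it solves the equation above, and
\[
|\na^j\psi|\ls m(|x|)|x|^{1-j},\qquad|\na\psi|\gtrsim m(|x|).
\]
In particular $\na\psi\notin L^6$.

\emph{Step 2: approximate eigenfunctions.} For large $R$, let $w_R=\na(\chi(\cdot/R)\psi)$ and $\Lambda(R)=m(R)R^{3/2}\ge R$. By \eqref{env}, the second component of $(i\omega-A)\Psi[w_R]$ is $O((1+|x|)^{-4})$, uniformly in $R$. The first component is $\na\Delta^{-1}(g_0+g_R)$. Here $g_0\in C_c^\infty$ is odd in $x_1$ and independent of $R$, while $g_R=O(m(R)R^{-3})$ is supported in $R\le|x|\le2R$. Since $\hat g_0(0)=0$, we have $\na^{-2}g_0\in L^2$. Consequently
\[
(i\omega-A)\Psi[w_R]=G_R+(\na\Delta^{-1}g_R,0),\qquad\norm{G_R}_{(1)}\ls1,
\]
and $\norm{\na\Delta^{-1}g_R}_{H^1}\ls\norm{g_R}_{L^{6/5}\cap L^2}\ls R^{-2}\Lambda(R)$.

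Let $\Xi_R=(i\omega+R^{-2}-A)^{-1}G_R$. By \eqref{r1}, $\norm{\Xi_R}_{\cH}\ls R$ and $\norm{\na\Xi_R}\ls1$. Hence $\Theta_R=\Psi[w_R]-\Xi_R$ satisfies
\begin{equation}\label{quasi}
\norm{\Theta_R}_{\cH}+R^2\norm{(i\omega-A)\Theta_R}_{\cH}\ls\Lambda(R),\qquad\norm{\na\Theta_R}_{L^2+L^4}\ls1.
\end{equation}

\emph{Step 3: the lower bound.} By \eqref{adj}, $A$ is symmetric for the bilinear form $[U,\Theta]=(U,J\overline\Theta)_{\cH}$. Since $\na\psi\notin L^6$ and $\Xi_R$ is bounded in $L^6$, there is a real $g\in C_c^\infty$ with $|[(0,g),\Theta_R]|\ge1$ for all large $R$. Consider the solution with $U(0)=(0,\varepsilon g)$. Theorem \ref{decay}(iii) gives $\cE_0\ls\varepsilon(1+t)^{-1/2}$ and $\cE_1\ls\varepsilon(1+t)^{-1}$. By Lemma \ref{nonl} and interpolation,
\[
\norm{F(t)}_{L^2\cap L^{4/3}}\ls\varepsilon^2(1+t)^{-11/8}.
\]
Integrate the identity
\[
\frac d{dt}\big(e^{-i\omega t}[U,\Theta_R]\big)=e^{-i\omega t}\big([U,(A-i\omega)\Theta_R]+[N,\Theta_R]\big)
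\]
over $[0,t]$, and move the divergence in $N$ onto $\Theta_R$. Taking $R=\sqrt t$ and using \eqref{quasi}, we obtain for large $t$
\[
\varepsilon\le C\Lambda(\sqrt t)\Big(\norm{U(t)}_{\cH}+\frac1t\int_0^t\norm{U(\tau)}_{\cH}\,d\tau\Big)+C\varepsilon^2.
\]
Here $\Lambda(\sqrt t)$ is a multiple of $t^{3/4}(\log t)^{-\theta}$ in (a), and equals $t^{\sigma/2}$ in (b). If $\Lambda(\sqrt t)\norm{U(t)}_{\cH}\to0$, the first term on the right tends to $0$. This is impossible for small $\varepsilon$. Since $\norm U_{\cH}\ls\norm{(E,u)}+(1+t)^{-1}$, parts (a) and (b) follow.

\smallskip
\noindent\textbf{Part (c).} Fix a small $\eta>0$, depending only on $P$ and $\bar b$. Take $z,W_0$ from Lemma \ref{escape}, and let $w(t)=z(t_0+t)$. For large $t_0$, we have $\norm{w(t)}\ge1/2$ for all $t\ge0$ and
\[
\int_0^\infty\norm{2i\omega\pa_tw-\kappa\Delta w+Q(2\omega W_0w)}\,dt\le\eta/2.
\]
Choose $\psi_0\in C_c^\infty$ with $\norm{w(0)-\na\psi_0}\le\eta$. Approximating $2\omega W_0$ boundedly and almost everywhere, we find for each $j\ge1$ a real $W_j\in C_c^\infty$ with
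\begin{equation}\label{Wj}
\int_0^j\norm{2i\omega\pa_tw-\kappa\Delta w+Q(W_jw)}\,dt\le\eta.
\end{equation}
For $R_j\ge1$ and $x_j\in\R^3$ to be chosen, write $X=(x-x_j)/R_j$ and set
\[
V_j=R_j^{-2}W_j(X),\qquad w_j=R_j^{-3/2}w(t/R_j^2,X),\qquad G_j=R_j^{-3/2}(i\omega\na\psi_0,\na\psi_0)(X).
\]
For $|V|\le\bar\rho/2$, let $A_V$ be the operator $A$ with $\rho_s=\bar\rho+V$, and define
\[
\mathcal R_j(V)=\int_0^{jR_j^2}\norm{(\pa_t+i\omega-A_V)\Psi[w_j]}_{H^1\times L^2}\,dt.
\]
Formula \eqref{env} has three consequences.
\begin{itemize}
\item $\mathcal R_j(V_j)\le\eta+C_jR_j^{-1}$. Indeed, the first three terms of \eqref{env} rescale to \eqref{Wj}. In $L^2$, their gradient is $O(R_j^{-3})$, and all remaining contributions are $O(R_j^{-4})$.
\item With $R_j$ and the earlier terms fixed, $\mathcal R_j(V_1+\dots+V_j)-\mathcal R_j(V_j)\to0$ as $|x_j|\to\infty$, by dominated convergence.
\item Each $\mathcal R_j$ is continuous in $V$ for the $W^{1,\infty}$ norm.
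\end{itemize}
We also have $\norm{V_j}_{W^{n,r}}\le C_{j,n}R_j^{3/r-2}$. Let $\epsilon_0>0$ be small. Choosing inductively first $R_j$ and then $|x_j|$ large, we can arrange that
\begin{gather*}
\mathcal R_i(V_1+\dots+V_j)<2\eta\quad(i\le j),\qquad\norm{G_j-\Psi[w_j](0)}_{H^1\times L^2}\le(2+\omega)\eta,\\
\norm{V_j}_{W^{j+k+3,r}}\le\epsilon_02^{-j}\qquad\Big(\frac32+\frac1{2j}\le r\le\infty\Big).
\end{gather*}
Let $V=\sum_jV_j$. Then $b$ is admissible, $\norm{\na b}_{H^k}\ls\epsilon_0$, and $b-\bar b\in L^r$ for all $r>3/2$. Moreover, $\mathcal R_j(V)\le2\eta$ for all $j$. Since $S(t)$ is a contraction, Duhamel's formula gives
\[
\norm{S(t)G_j-e^{i\omega t}\Psi[w_j](t)}\le C\eta\qquad(0\le t\le jR_j^2),
\]
with $C$ depending only on $P$ and $\bar b$. We fix $\eta$ so that $C\eta\le1/4$. The second component of $S(jR_j^2)G_j$ then has $L^2$ norm at least $1/4$.

On the other hand, $K_p(G_j)\ls R_j^{s_p}$ uniformly in $j$, because $\na^{-1}\Delta\psi_0\in L^1\cap L^2$. If \eqref{main} held with $\ell=0$ and some $p<2$, Lemma \ref{linz} would give
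\[
\tfrac14\ls R_j^{s_p}(jR_j^2)^{-s_p/2}=j^{-s_p/2}\qquad\text{for all }j.
\]
This is false, since $s_p>0$.\hfill$\Box$

\subsection{Proof of Theorem \ref{optimal}}
Define $g$ by $\hat g(\xi)=\chi_1(|\xi|)(e_1-\xi_1\xi/|\xi|^2)$, where $0\le\chi_1\in C_c^\infty(0,\infty)$ is nonzero. Then $g$ is a real solenoidal Schwartz field. Let $w(t)=e^{t\mu\Delta/\bar\rho}g$. By symmetry, $w(t,0)$ is a positive multiple of $e_1$.

For $R\ge1$, put $w_R(t,x)=w(t/R^2,x/R)$ and $G_R=(0,w_R(0))$. Let $(E_R,v_R)(t)=S(t)G_R$. We have
\[
(\pa_t-A)(0,w_R)=\big(Q(Vw_R),\ \mu(\bar\rho^{-1}-\rho_s^{-1})\Delta w_R\big).
\]
For $0\le t\le2R^2$, the right side is bounded in $\cH$, and its second component is bounded in $L^{6/5}$. For every $D>0$,
\[
\norm{Vw_R}_{L^{6/5}}\le C_D+CR^{1/2}\norm V_{L^{3/2}(|x|>D)}.
\]
Thus the right side is $o(R^{1/2})$ in the norm $\norm\cdot_{(1)}$ as $R\to\infty$. By Duhamel's formula and \eqref{l2}, $\norm{v_R-w_R}=o(R^{3/2})$ on $[0,2R^2]$. Equivalently, $\tilde v_R(t,x)=v_R(R^2t,Rx)$ converges to $w$ in $C([1,2];L^2)$.

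Since $K_p(G_R)\ls R^{s_p+3/2}$, Lemma \ref{linz} gives
\[
\sup_{1\le t\le2}\norm{\na^\ell\tilde v_R(t)}\ls R^{s_p+\ell-2\alpha}.
\]
As $w\ne0$, this forces $2\alpha\le s_p+\ell$.

Suppose that equality holds and $\ell>3/2$. By interpolation, $\tilde v_R\to w$ uniformly. Hence $v_R(R^2t,x)\to w(t,0)$, uniformly for $t\in[1,2]$ and $x$ in compact sets. For $\varphi\in C_c^\infty$, the equation $\pa_t\diver E_R=-\diver(\rho_sv_R)$ gives
\[
\int_1^2\!\!\int\rho_s\,v_R(R^2t,x)\cdot\na\varphi\,dx\,dt
=R^{-2}\Big[\int\varphi\diver E_R\,dx\Big]_{t=R^2}^{t=2R^2}=O(R^{-1/2}),
\]
because $\norm{S(t)G_R}_{\cH}\ls R^{3/2}$. In the limit, $\int\rho_s\pa_1\varphi=0$. So $V$ does not depend on $x_1$. Since $V\in L^{3/2}$, it vanishes, and $b\equiv\bar b$ by \eqref{bdef}.\hfill$\Box$

\appendix
\section{Analytic tools}

\begin{lemma}\label{interp}
For $3/2\le m<n$, an integer $0\le j<n-3/2$, and $\eta>0$,
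\[
\norm{\na^mf}+\norm{\na^jf}_{L^\infty}\le\eta\norm{\na^nf}+C_\eta\norm f_{Y_{3/2}}.
\]
\end{lemma}

\begin{proof}
On each ball $|\xi|\le D$, the $Y_{3/2}$ norm controls the $L^1$ norm of $\hat f$ and the $L^2$ norm of $|\xi|^{3/2}\hat f$. The frequencies $|\xi|>D$ contribute at most $C(D^{m-n}+D^{j+3/2-n})\norm{\na^nf}$. Take $D$ large.
\end{proof}

The next lemma contains the usual product and commutator estimates; see \cite[Lemma A.2]{TWW}.

\begin{lemma}\label{moser}
Let $|\alpha|=m\ge1$, and let $(q_1,q_2)$ be $(2,\infty)$ or $(6,3)$. Then
\begin{align*}
\norm{\pa^\alpha(fg)}&\ls\norm f_{L^\infty}\norm{\na^mg}+\norm{\na^mf}_{L^{q_1}}\norm g_{L^{q_2}},\\
\norm{\pa^\alpha(fg)-f\pa^\alpha g}&\ls\norm{\na f}_{L^\infty}\norm{\na^{m-1}g}+\norm{\na^mf}_{L^{q_1}}\norm g_{L^{q_2}}.
\end{align*}
\end{lemma}

\begin{lemma}[Arendt--Batty \cite{AB}, Lyubich--V\~u \cite{LV}]\label{ABLV}
Let $A$ generate a bounded strongly continuous semigroup on a Hilbert space. Suppose that the spectrum of $A$ meets $i\R$ in an at most countable set, and that $A^*$ has no eigenvalue on $i\R$. Then $e^{tA}\to0$ strongly as $t\to\infty$.
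\end{lemma}

\begin{lemma}[{Levinson; \cite[Chapter 3, Theorem 8.1]{CL}}]\label{lev}
Let $B,D$ be smooth matrix functions on $[y_0,\infty)$ with $B',D\in L^1$. Suppose that the eigenvalues of $B(\infty)$ are simple and have distinct real parts. Let $\beta(y)$ be a continuous branch of eigenvalues of $B(y)$ for large $y$, and let $e$ be an eigenvector of $B(\infty)$ for $\beta(\infty)$. Then, for large $y_1$, the system $X'=(B+D)X$ has a solution with $X(y)\exp(-\int_{y_1}^y\beta)\to e$ as $y\to\infty$.
\end{lemma}

\end{document}
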